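\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vreg}{\mathcal{V}^{-\infty}_{c,r}}
\newcommand{\Vmod}{\mathcal{V}^{-\infty}_{\mathrm{mod}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\av}{av}

\title{Convolution of valuations for arbitrary group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

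\begin{document}

\begin{abstract}
Alesker and Bernig defined the convolution of a valuation on a Lie group $G$ with a valuation on a $G$-manifold $M$, assuming that the action is transitive and that the valuation on $G$ is tame. We remove the first hypothesis and replace the second by the optimal one. For every smooth action we construct a module of generalized valuations on $M$ which contains all smooth valuations and all submanifolds with corners, and which contains all generalized valuations in the transitive case.

We also determine, in terms of the moment map, the actions for which the convolution extends to all generalized valuations on $M$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}

A valuation is a finitely additive functional on some class of sets, such as the convex bodies in a vector space or the compact submanifolds with corners in a manifold. Measures, the Euler characteristic and the intrinsic volumes are the basic examples. Alesker's theory attaches to a manifold $X$ a space $\V^\infty(X)$ of smooth valuations and a larger space $\V^{-\infty}(X)$ of generalized valuations \cite{A4}. The latter contains distributions, submanifolds with corners and, if $X$ is real analytic, constructible functions.

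Minkowski addition enters this theory through convolution. Bernig and Fu \cite{BFu} defined the convolution of smooth translation invariant valuations and related it to additive kinematic formulas. Bernig and Faifman \cite{BFa} extended it to a partially defined operation on generalized translation invariant valuations.

For a smooth action $a:G\times M\to M$ of a Lie group, Alesker and Bernig \cite{AB} set
\[
\mu*\psi:=a_*(\mu\boxtimes\psi),\qquad \mu\in\V_c^{-\infty}(G),\ \psi\in\V^{-\infty}(M).
\]
The push-forward requires a condition on wave front sets. Their main theorem \cite[Theorem 1]{AB} states that it exists for every $\psi$ if the action is \emph{transitive} and $\mu$ is \emph{tame}. Moreover, the compactly supported tame valuations form an algebra $\V^{-\infty}_{c,t}(G)$, the generalized, the smooth and the tame valuations on $M$ are modules over it, and the convolution is jointly sequentially continuous. They expected that transitivity can be weakened and that $\mu*\psi$ can be defined more generally.

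As far as we know, later work has kept the transitivity assumption. Bernig, Faifman and Kotrbat\'y \cite{BFK} compute the convolution of invariant valuations on compact groups in terms of differential forms, and extend it to bi-invariant valuations on unimodular groups. Bernig and Lebovici \cite{BL} show that for transitive actions, under a transversality condition, it agrees with the convolution of constructible functions.

\subsection{Results of the present paper}

Let $\g$ be the Lie algebra of $G$ and $S$ the unit sphere in $\g^*$. Left translations identify the cosphere bundle of $G$ with $G\times S$. A generalized valuation $\mu$ on $G$ has an associated current $T_\mu$ on this bundle. We call $\mu$ \emph{regular} if it has compact support and $T_\mu$ is a smooth function on $S$ with values in distributions on $G$. The space of regular valuations is denoted by $\Vreg(G)$. It contains $\V^{-\infty}_{c,t}(G)$. If $\dim G\geq2$, it also contains small balls, which are not tame.

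The moment map of the action is
\[
J:T^*M\to\g^*,\qquad \la J(x,\zeta),V\ra=\la\zeta,V_M(x)\ra ,
\]
where $V_M$ is the vector field generated by $V\in\g$. The construction in \cite{AB} uses that $J$ has no zeros off the zero section. In general it has a set $Z$ of such zeros, which may be very singular. We call a generalized valuation on $M$ \emph{moderate} if it satisfies an integrability condition along $Z$ (Definition \ref{def_mod}), and we write $\Vmod(M)$ for the space of these valuations.

\begin{MainTheorem}\label{thm1}
Let a Lie group $G$ act smoothly on a manifold $M$. There is a jointly sequentially continuous convolution
\[
*:\Vreg(G)\times\Vmod(M)\to\Vmod(M)
\]
with the following properties.
\begin{enumerate}
\item $\Vreg(G)$ is an algebra, $\Vmod(M)$ is a module over it, and $\spt(\mu*\psi)\subset\spt\mu\cdot\spt\psi$.
\item $\Vmod(M)$ contains all smooth valuations, all compact submanifolds with corners and, if $M$ is real analytic, all constructible functions. If the action is transitive, then $\Vmod(M)=\V^{-\infty}(M)$.
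\item If $\mu,\psi$ are smooth and compactly supported, then $\mu*\psi=\lim a_*\Xi_i$, where $\Xi_i$ is any smoothing of $\mu\boxtimes\psi$ by a family of diffeomorphisms. In particular $\mu*\psi=a_*(\mu\boxtimes\psi)$ whenever the right hand side exists. For transitive actions, $*$ extends the convolution of \cite{AB}.
\end{enumerate}
\end{MainTheorem}

One would like to have the same statement for all $\mu$ and all $\psi$. This is impossible, and the next two theorems give the exact range in each variable. Note that $a_*(\mu\boxtimes\psi)$ exists for all $\mu\in\V_c^{-\infty}(G)$ and $\psi\in\V_c^\infty(G)$, by the theorem of Alesker and Bernig for the right action of $G$ on itself. Let $\check\mu$ be the image of $\mu$ under inversion.

\begin{MainTheorem}\label{thm2}
Let $G$ act on itself by left translations and let $\mu\in\V_c^{-\infty}(G)$. The map $\psi\mapsto a_*(\mu\boxtimes\psi)$ on $\V_c^\infty(G)$ extends to a sequentially continuous operator on $\V^{-\infty}(G)$ if and only if $\mu$ is regular. It takes values in $\V^\infty(G)$ if and only if $\check\mu$ is regular.
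\end{MainTheorem}

Let $\mathcal H$ be the space of positively $1$-homogeneous functions on $\g^*$ which are smooth outside the origin.

\begin{MainTheorem}\label{thm3}
For a smooth action of $G$ on $M$ the following are equivalent.
\begin{enumerate}
\item[(a)] For each $\mu\in\V_c^\infty(G)$, the map $\psi\mapsto\mu*\psi$ on $\V^\infty(M)$ extends to a sequentially continuous operator on $\V^{-\infty}(M)$.
\item[(b)] For each $h\in\mathcal H$, the function $h\circ J$ is smooth off the zero section.
\item[(c)] The convolution on $\Vreg(G)\times\V^\infty(M)$ extends to a jointly sequentially continuous module structure on $\V^{-\infty}(M)$, and $\mu*\V^\infty(M)\subset\V^\infty(M)$ whenever $\mu$ and $\check\mu$ are regular.
\end{enumerate}
If $G$ and $M$ are connected, $\dim M\geq2$, and the action is real analytic or proper, then these conditions hold if and only if the action is transitive or trivial.
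\end{MainTheorem}

In every dimension there are smooth actions which satisfy (b) and are neither transitive nor trivial. When (b) fails, we do not claim that $\Vmod(M)$ is the largest possible module.

Several of our tools come from elsewhere. Regular currents are the transversal distributions of \cite{AS,LMV} on the action groupoid $G\times S$. The estimate behind Theorem \ref{thm1} is proved by Yomdin's method of Taylor approximation \cite{Y}. The proof of Theorem \ref{thm3} uses the collective Hamiltonians of Guillemin and Sternberg \cite{GS}, and a finite spanning argument in the spirit of \cite{K}.

\subsection{Plan of the paper}

Section \ref{sec_val} recalls what we need about generalized valuations. Section \ref{sec_reg} treats regular valuations and Section \ref{sec_mod} moderate ones. In Section \ref{sec_conv} we define the convolution and prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec_sharp}.

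\section{Generalized valuations on manifolds}\label{sec_val}

References for this section are \cite{A4,A,ABp,BB}. Manifolds have positive dimension. Forms and currents are twisted by orientation bundles where necessary, which we suppress from the notation. A sign $\pm$ depends only on the dimensions and degrees involved.

Let $X$ be an $n$-manifold, $\pi:\p_X\to X$ its cosphere bundle and $s$ the antipodal map of $\p_X$. A Riemannian metric identifies $\p_X$ with the unit covectors and determines a contact form $\alpha$. Multiples of $\alpha$ are called \emph{vertical}. A cycle which vanishes on vertical forms is \emph{Legendrian}; it also vanishes on multiples of $d\alpha$. For each $(n-1)$-form $\omega$ there is a unique vertical $\omega'$, given by a differential operator, such that $D\omega:=d(\omega+\omega')$ is vertical \cite{R}.

A smooth valuation $\phi=[[\omega,\lambda]]$ is a functional $P\mapsto\int_{N(P)}\omega+\int_P\lambda$ on compact submanifolds with corners, where $N(P)$ is the conormal cycle. The closed vertical form and the function
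\[
\tau_\phi:=D\omega+\pi^*\lambda,\qquad \phi_0(x):=\phi(\{x\})
\]
depend only on $\phi$. A generalized valuation $\psi\in\V_c^\infty(X)^*$ corresponds to a Legendrian $(n-1)$-cycle $T_\psi$ on $\p_X$ and an $n$-current $C_\psi$ on $X$ with $\pi_*T_\psi=\partial C_\psi$, by
\[
\la\psi,[[\omega,\lambda]]\ra=\la T_\psi,\omega\ra+\la C_\psi,\lambda\ra .
\]
It is smooth exactly when both currents are smooth, and then $T_\psi$ is the form $\pm s^*\tau_\psi$. On $\V_c^\infty(X)$ the pairing is symmetric. Convergence in $\V^{-\infty}(X)$ is weak convergence. We call $\psi$ \emph{tame} if $\WF(T_\psi)\subset\pi^*T^*X$.

If $V$ is a vector field on $X$ with lift $\hat V$ to $\p_X$, Cartan's formula gives
\begin{equation}\label{eq_var}
\la\psi,L_V\phi\ra=\la T_\psi,\iota_{\hat V}\tau_\phi\ra .
\end{equation}

A compactly supported distribution $f$ on $X$ and a compactly supported $n$-current $U$ on $\p_X$ define generalized valuations by
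\[
\la f,\phi\ra:=\la f,\phi_0\ra,\qquad \la[U],\phi\ra:=\la U,\tau_\phi\ra .
\]
The currents of $f$ are $C=0$ and $T=\int N(\{x\})\,df(x)$. If $\partial U$ is Legendrian, those of $[U]$ are $C=\pi_*U$ and $T=\partial U$. If $U$ is smooth and is regarded as an $(n-1)$-form, then $[U]=\pm[[s^*U,0]]$.

For a current $U$ on $\p_X$, let $\cone U$ be the image of $[0,\infty)\times U$ in $T^*X$ under scalar multiplication. Then $\partial\cone U=-\pi_*U-\cone\partial U$. The conic cycle $\Lambda_\psi:=C_\psi+\cone T_\psi$ determines $\psi$, and the exterior product is described by $\Lambda_{\mu\boxtimes\psi}=\Lambda_\mu\times\Lambda_\psi$; see \cite[Section 2.1]{A}.

Finally, let $a:X\to M$ be a submersion. The classes $[da^*\zeta]$ form a submanifold $\Sigma\subset\p_X$ with a projection $p:\Sigma\to\p_M$. By \cite[Prop.~3.2.3]{A}, for smooth compactly supported $U$,
\begin{equation}\label{eq_push}
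\la a_*[U],\phi\ra=\pm\int_\Sigma U\wedge p^*\tau_\phi .
\end{equation}
The push-forward $a_*\Xi$ of a compactly supported generalized valuation is said to exist if $\WF(T_\Xi)$ is disjoint from the conormal bundle of $\Sigma$. It is sequentially continuous in the H\"ormander topology of any closed cone with this property \cite[Prop.~4.5]{AB}.

\section{Regular valuations on a Lie group}\label{sec_reg}

Let $m=\dim G$. Fix an orthonormal basis $e_1,\dots,e_m$ of $\g$, with dual left invariant forms $\theta^i$. On $\p_G=G\times S$ we have the contact form $\alpha_G=\sum\xi_i\theta^i$. We orient $S$ so that $N(\{g\})=\{g\}\times S$. The group acts on $S$ by $g\xi:=\Ad_g^*\xi/|\Ad_g^*\xi|$.

\subsection{Regular currents}

A compactly supported current $R$ on $G\times S$ defines an operator $k_R$ from $\Omega(G)$ to generalized forms on $S$, of degree $m-1-\dim R$, by
\[
\la R,\gamma\wedge\beta\ra=\int_Sk_R(\gamma)\wedge\beta,\qquad\gamma\in\Omega(G),\ \beta\in\Omega(S).
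\]

\begin{Definition}
The current $R$ is \emph{regular} if all $k_R(\gamma)$ are smooth. Regular currents $R_i$ converge to $R$ if their supports lie in a fixed compact set and $k_{R_i}(\gamma)\to k_R(\gamma)$ in $\Omega(S)$ for each $\gamma$. A valuation $\mu\in\V_c^{-\infty}(G)$ is \emph{regular} if $T_\mu$ is. Convergence in $\Vreg(G)$ means weak convergence, with supports in a fixed compact set, together with convergence of the regular currents $T_\mu$.
\end{Definition}

For regular $R$, the operator $k_R:\Omega(G)\to\Omega(S)$ is continuous by the closed graph theorem. Equivalently, the coefficients of $R$ lie in $C^\infty(S,\mathcal E'(G))$. Hence differential operators act continuously on regular currents. So do diffeomorphisms which permute the sets $G\times\{\xi\}$, such as left and right translations.

If $\rho_i$ is an approximate identity on $G$, the averages $\int g_*R\,\rho_i(g)\,dg$ over left translations are smooth and converge to $R$. In the same way, a regular $\mu$ is the limit of smooth valuations $\mu_i$. If $\check\mu$ is regular too, then also $\check\mu_i\to\check\mu$ in $\Vreg(G)$.

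A compactly supported tame valuation is regular. Indeed, a nonzero covector pulled back from $S$ does not lie in $\pi^*T^*G$, so the push-forwards of $T_\mu\llcorner\gamma$ to $S$ are smooth. By \cite[Prop.~2.4]{AB}, tame convergence with supports in a fixed compact set implies regular convergence.

\medskip
{\bf Example:} Let $P$ be the exponential image of a small ball in $\g$. Its Gauss map $\partial P\to S$ is a diffeomorphism, so $N(P)$ is a graph over $S$ and $P$ is regular. The wave front set of $N(P)$ is its conormal bundle, so $P$ is not tame if $m\geq2$.

\subsection{Operators on forms}

Let $R$ be regular and let $j:Y\to S$ be a smooth map. Composing $k_R\otimes\id:\Omega(G\times Y)\to\Omega(S\times Y)$ with the pull-back under $(j,\id)$, we get a continuous operator
\[
\kappa_R^Y:\Omega(G\times Y)\to\Omega(Y),\qquad \kappa_R^Y(\gamma\wedge\beta)=j^*k_R(\gamma)\wedge\beta .
\]
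It commutes with pull-back under maps $Y'\to Y$ over $S$. If $R$ is a smooth form, then $\kappa_R^Y\gamma=\pm\int_G(\id\times j)^*R\wedge\gamma$.

If $A:G\times Y\to Y$ is an action and $j$ is equivariant, we set
\[
O_R:=\kappa_R^Y\circ A^*:\Omega(Y)\to\Omega(Y).
\]
This operator preserves compactness of supports and commutes with pull-back under equivariant maps over $S$. Stokes' theorem on $S$ gives
\begin{equation}\label{eq_comm}
O_{\partial R}=O_R\,d-(-1)^{\deg k_R}\,d\,O_R ,
\end{equation}
and the same formula for $k_R$.

\begin{Lemma}\label{lem_star}
Let $R_1,R_2$ be regular. Let $G$ act on $\p_G$ by left translations, with $j(g,\xi)=g\xi$. Then
\[
\la R_1\star R_2,\gamma\ra:=\la R_2,O_{R_1}\gamma\ra
\]
defines a regular current, which depends jointly sequentially continuously on $R_1,R_2$. On every $Y$ we have $O_{R_1\star R_2}=O_{R_2}O_{R_1}$.
\end{Lemma}

\proof
Map $G\times Y$ to $S$ by $(g,y)\mapsto gj(y)$, and put
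\[
\kappa^Y:=\kappa^Y_{R_2}\circ\kappa_{R_1}^{G\times Y}\circ(\mathrm{mult}\times\id)^*.
\]
This operator is continuous, right $\Omega(Y)$-linear and compatible with pull-backs over $S$. Hence $\kappa^Y=\kappa_R^Y$, where $R$ is the regular current with $k_R=\kappa^S|_{\Omega(G)}$. Taking $Y=S$ and integrating over $S$ shows $R=R_1\star R_2$. Continuity follows from the Banach--Steinhaus theorem. If $j$ is equivariant, then $A$ is a map over $S$ and $A\circ(\mathrm{mult}\times\id)=A\circ(\id\times A)$. Thus $\kappa^YA^*=\kappa^Y_{R_2}A^*\kappa^Y_{R_1}A^*$.
\endproof

\subsection{Potentials}

\begin{Definition}
A \emph{potential} of $\mu$ is a pair $(R,f)$, where $R$ is a regular $m$-current and $f\in\mathcal E'(G)$, such that $\mu=[R]+f$. It is \emph{exact} if
\[
T_\mu=\partial R+f\times S,\qquad C_\mu=\pi_*R .
\]
\end{Definition}

By Section \ref{sec_val}, these two equations imply $\mu=[R]+f$.

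\begin{Proposition}\label{prop_pot}
\begin{enumerate}
\item Each regular $\mu$ has an exact potential supported over $\spt\mu$, which depends linearly and sequentially continuously on $\mu$ and is smooth if $\mu$ is.
\item For any regular $m$-current $R$ and any $f\in\mathcal E'(G)$, the valuation $[R]+f$ is regular. It has an exact potential $(R+R_1\llcorner\alpha_G,f)$ with $R_1$ regular.
\item Each exact potential of $0$ has the form $(\partial U+E\times S,-\partial E)$, with $U$ regular and $E$ a compactly supported $1$-current on $G$.
\end{enumerate}
\end{Proposition}

\proof
Hodge theory on $S$ provides an operator $B$ of degree $-1$ with
\[
\beta=dB\beta+Bd\beta+\av(\beta)\cdot1+\Big(\int_S\beta\Big)\sigma .
\]
Here $\av(\beta)$ is the mean value of the degree $0$ part, and $\sigma$ is the invariant form of top degree with integral $1$. This also holds for $m=1$, with $B=0$.

(1) Let $k=k_{T_\mu}$. Then $kd=dk$ and $\int_Sk(\gamma)=\la C_\mu,d\gamma\ra$. Define $R$ and $f$ by
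\[
k_R(\gamma):=Bk(\gamma)+\la C_\mu,\gamma\ra\sigma,\qquad\la f,\gamma\ra:=\av k(\gamma).
\]
Then $k=dk_R+k_Rd+k_{f\times S}$ and $\int_Sk_R(\gamma)=\la C_\mu,\gamma\ra$, as required.

(2) Regard $R$ as a generalized $(m-1)$-form and add Rumin's vertical correction, which is given by a differential operator. The boundary becomes Legendrian, and $[R]$ does not change because the forms $\tau_\phi$ are vertical.

(3) Here $k=k_R$ satisfies $dk+kd=-k_{f\times S}$ and $\int_Sk(\gamma)=0$. Since $B$ vanishes on functions,
\[
k=dBk-Bkd+\av k(\cdot)\cdot1 .
\]
Take $k_U:=-Bk$ and $E:=\av k(\cdot)$. Then $R=\partial U+E\times S$, and hence $f=-\partial E$.
\endproof

\section{Moderate valuations}\label{sec_mod}

Let $G$ act smoothly on an $n$-manifold $M$, and let $A:G\times\p_M\to\p_M$ be the lifted action. Choose a Riemannian metric and restrict $J$ to the unit covectors, so that $\la J,V\ra=\alpha(\hat V)$. We put
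\[
Z:=J^{-1}(0)\subset\p_M,\qquad Y:=\p_M\setminus Z,\qquad j:=J/|J|:Y\to S .
\]
Define $u>0$ by $A_g^*\alpha=u(g,\cdot)\alpha$. Evaluating on left invariant vector fields, we find
\begin{equation}\label{eq_alpha}
A^*\alpha=u\Big(\alpha+\sum J_i\theta^i\Big),\qquad J(gy)=u(g,y)\Ad_g^*J(y).
\end{equation}
In particular $j$ is equivariant, and the operators $O_R$ act on $\Omega(Y)$. Let $\mathcal C\subset\Omega(Y)$ be the ideal generated by $\alpha$ and $d\alpha$.

\begin{Lemma}\label{lem_contact}
\begin{enumerate}
\item For regular $\mu$, the operator $O_{T_\mu}$ preserves vertical forms and $\mathcal C$.
\item If $R$ is regular and $\tau$ is closed and vertical, then $O_{R\llcorner\alpha_G}\tau$ and $O_{R\llcorner d\alpha_G}\tau$ lie in $\mathcal C$.
\end{enumerate}
\end{Lemma}

\proof
Denote the pull-back of $\alpha_G$ to $G\times Y$ by $\alpha_G$ again. Then $A^*\alpha=u(\alpha+|J|\alpha_G)$. Part (1) follows because $T_\mu\llcorner\alpha_G=0$ and $O_{T_\mu}$ commutes with $d$. For (2), the forms $\alpha_G,d\alpha_G$ lie in the ideal generated by $\alpha$, $d\alpha$, $A^*\alpha$ and $A^*d\alpha$. The last two annihilate $A^*\tau$.
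\endproof

\subsection{Integration off the zero set}

Let $G$ act on $W:=(\g^*\setminus0)\times\p_M$ by $g(\xi,y)=(u(g,y)\Ad_g^*\xi,gy)$, and map $W$ to $S$ by $\xi/|\xi|$. For $\eps>0$ the map
\[
\Gamma_\eps:Y\to W,\qquad\Gamma_\eps(y):=(J(y)/\eps,y)
\]
is proper, equivariant and compatible with the maps to $S$. For $\gamma\in\Omega_c(W)$ put
\[
I(\gamma):=\int_0^\infty\Gamma_\eps^*\gamma\,d\eps\in\Omega(Y).
\]
Locally on $Y$, only a compact range of $\eps$ contributes. Hence $I$ commutes with $d$ and with every $O_R$. Let $\mathcal I$ be the space of forms in $I(\Omega_c(W))+\mathcal C$ whose support is relatively compact in $\p_M$. It is stable under $d$ and under $O_{T_\mu}$.

Fix $\chi\in C_c^\infty(0,\infty)$ with $\chi\geq0$ and $\int\chi(t)\,dt/t=1$.

\begin{Lemma}\label{lem_I}
If $R$ is regular and $\tau\in\Omega_c(\p_M)$ is vertical, then $O_R\tau\in\mathcal I$. More precisely, $O_R\tau\equiv I(\gamma)$ modulo $\alpha$, where $\gamma$ depends jointly sequentially continuously on $(R,\tau)$.
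\end{Lemma}

\proof
Write $\tau=\alpha\wedge\beta$. By \eqref{eq_alpha}, modulo $\alpha$ we have
\[
O_R\tau\equiv\sum J_i\,(j,\id)^*\gamma_i,\qquad\gamma_i:=(k_R\otimes\id)(u\theta^i\wedge A^*\beta)\in\Omega_c(S\times\p_M).
\]
Take $\gamma:=\chi(|\xi|)\sum\xi_i\gamma_i$, with $\gamma_i$ pulled back to $W$.
\endproof

For a Legendrian cycle $T$ on $\p_M$ and $\eta\in\mathcal I$ we set, provided the integral converges,
\[
\la T,\eta\ra_Y:=\int_0^\infty\big\la T,\chi(|J|/\delta)\,\eta\big\ra\,\frac{d\delta}{\delta}.
\]

\begin{Lemma}\label{lem_stokes}
Assume that
\begin{equation}\tag{M1}
\eps\mapsto\la T,\Gamma_\eps^*\gamma\ra\ \text{ belongs to }L^1(0,\infty)\text{ for each }\gamma\in\Omega_c^{n-1}(W).
\end{equation}
Then for $\eta\in\mathcal I$ with $\eta\equiv I(\gamma)$ modulo $\mathcal C$ the integral converges, and
\begin{equation}\label{eq_int}
\la T,\eta\ra_Y=\int_0^\infty\la T,\Gamma_\eps^*\gamma\ra\,d\eps .
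\end{equation}
Moreover $\la T,d\eta\ra_Y=0$ for each $\eta\in\mathcal I$ of degree $n-2$.
\end{Lemma}

\proof
By the closed graph theorem, (M1) defines a continuous map $\Omega_c^{n-1}(W)\to L^1(0,\infty)$. Put $\gamma_t:=\chi(|\xi|/t)\gamma$. This form vanishes for $t$ outside a compact subinterval of $(0,\infty)$, and $\int\gamma_t\,dt/t=\gamma$. We have $\chi(|J|/\delta)\Gamma_\eps^*\gamma=\Gamma_\eps^*\gamma_{\delta/\eps}$. Since $T$ annihilates $\mathcal C$, substituting $\delta=t\eps$ and applying Fubini's theorem gives \eqref{eq_int}. The last claim follows from \eqref{eq_int} because $T$ is a cycle.
\endproof

If $E$ is the $1$-current given by a vector $V\in\g$ at the identity, then $O_{E\times S}\tau=\iota_{\hat V}\tau$. So $\iota_{\hat V}\tau_\phi\in\mathcal I$, and the following definition makes sense.

\begin{Definition}\label{def_mod}
A generalized valuation $\psi$ on $M$ is \emph{moderate} if $T=T_\psi$ satisfies \textup{(M1)} and
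\begin{equation}\tag{M2}
\la T,\iota_{\hat V}\tau_\phi\ra_Y=\la T,\iota_{\hat V}\tau_\phi\ra\qquad\text{for all }V\in\g,\ \phi\in\V_c^\infty(M).
\end{equation}
Convergence in $\Vmod(M)$ means weak convergence together with convergence in $L^1$ of each of the functions in \textup{(M1)}.
\end{Definition}

By \eqref{eq_var}, condition (M2) says that $Z$ does not contribute to the infinitesimal action. A change of metrics amounts to a diffeomorphism of $W$ which commutes with dilations, so by \eqref{eq_int} the definition does not depend on the metrics. If the action is transitive, then $Z=\emptyset$ and only a compact range of $\eps$ contributes in (M1). In this case $\Vmod(M)=\V^{-\infty}(M)$, with the same convergent sequences.

\subsection{Examples of moderate valuations}

The next estimate makes no assumption on the zero set of $F$.

\begin{Lemma}\label{lem_yomdin}
Let $F:[0,1]^N\to\R^k$ be smooth. Then
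\[
\int_{|F|\leq\eps}|dF_1\wedge\dots\wedge dF_k|\leq C\eps^{k-1/2},\qquad0<\eps\leq1,
\]
where $C$ depends only on $N$, $k$ and a bound for the $C^{2k^2+1}$-norm of $F$.
\end{Lemma}

\proof
By Fubini's theorem, applied to each minor, we may assume $N=k$. Divide the cube into $l^k$ equal cubes, where $l=\lceil\eps^{-1/(2k)}\rceil$. On one of them, let $P$ be the Taylor polynomial of $F$ of degree $2k^2$ at the centre. Then
\[
|F-P|+|dF-dP|\leq Cl^{-2k^2}\leq C\eps^k
\]
on that cube. Its contribution to the integral is therefore at most
\[
\int_{|P|\leq C\eps}|\det dP|+C\eps^k .
\]
By B\'ezout's theorem, each point has at most $(2k^2)^k$ nondegenerate preimages under $P$. The area formula thus bounds the contribution by $C\eps^k$. Finally $l^k\leq2^k\eps^{-1/2}$.
\endproof

\begin{Proposition}\label{prop_examples}
Smooth valuations, compact submanifolds with corners and constructible functions are moderate.
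\end{Proposition}

\proof
In each case $T$ is locally a finite sum of currents
\[
\gamma\mapsto\int_{[0,1]^N}\beta\wedge F^*\gamma ,
\]
with $F:[0,1]^N\to\p_M$ smooth and $\beta$ a bounded measurable form. This is clear in the first two cases. In the third, $T$ is a subanalytic cycle. Its support is the image of an analytic $(n-1)$-manifold under a proper analytic map \cite[Theorem 0.1]{BM}. We take for $\beta$ the signed multiplicity on a measurable selection of preimages, and zero elsewhere.

For $\gamma\in\Omega_c(W)$, the form $\Gamma_\eps^*\gamma$ is supported in $\{|J|\leq C\eps\}$. It is a sum of terms $\eps^{-k}dJ_{i_1}\wedge\dots\wedge dJ_{i_k}\wedge\gamma'$, with $\gamma'$ bounded uniformly in $\eps$. Lemma \ref{lem_yomdin}, applied to $(J_{i_1},\dots,J_{i_k})\circ F$, gives $\la T,\Gamma_\eps^*\gamma\ra=O(\eps^{-1/2})$. As $\Gamma_\eps^*\gamma=0$ for large $\eps$, this proves (M1).

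If $\tau_\phi=\alpha\wedge\beta'$, then $\iota_{\hat V}\tau_\phi\equiv\la J,V\ra\beta'$ modulo $\alpha$, and this form vanishes on $Z$. Since $T$ has order zero, (M2) follows by dominated convergence.
\endproof

The bound $O(\eps^{-1/2})$ is uniform when a submanifold with corners $P$ is moved by a compact smooth family of diffeomorphisms. Hence $P$ is a limit in $\Vmod(M)$ of smooth valuations, namely of averages over such families.

\section{Convolution for arbitrary actions}\label{sec_conv}

\subsection{Definition and module structure}

For $f\in\mathcal E'(G)$ and $\phi\in\V_c^\infty(M)$ let $f^t\phi:=\int g^*\phi\,df(g)\in\V_c^\infty(M)$. On $Y$ we have $\tau_{f^t\phi}=O_{f\times S}\tau_\phi$.

\begin{Definition}
Let $\mu$ be regular with potential $(R,f)$ and let $\psi$ be moderate. We define $\mu*\psi\in\V^{-\infty}(M)$ by
\begin{equation}\label{eq_def}
\la\mu*\psi,\phi\ra:=\la\psi,f^t\phi\ra+\la T_\psi,O_R\tau_\phi\ra_Y,\qquad\phi\in\V_c^\infty(M).
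\end{equation}
\end{Definition}

By Lemmas \ref{lem_I} and \ref{lem_stokes}, the right hand side is defined and continuous in $\phi$.

\begin{Proposition}\label{prop_welldef}
The valuation $\mu*\psi$ does not depend on the potential, and $\spt(\mu*\psi)\subset\spt\mu\cdot\spt\psi$. Moreover,
\begin{equation}\label{eq_T}
\la T_{\mu*\psi},\gamma\ra=\la T_\psi,O_{T_\mu}\gamma\ra,\qquad\gamma\in\Omega_c^{n-1}(Y).
\end{equation}
\end{Proposition}

\proof
We must show that \eqref{eq_def} vanishes for each potential of $0$. By Proposition \ref{prop_pot}(2) and Lemma \ref{lem_contact}(2), we may assume that it is exact. Then $R=\partial U+E\times S$ and $f=-\partial E$.

By \eqref{eq_comm}, $O_{\partial U}\tau_\phi=-dO_U\tau_\phi$. This term contributes nothing, by Lemmas \ref{lem_I} and \ref{lem_stokes}. Next, with $E_i:=E\llcorner\theta^i$, we have $O_{E\times S}\tau_\phi=\sum\iota_{\hat e_i}\tau_{E_i^t\phi}$. Put $c(g):=\la\psi,g^*\phi\ra$. By (M2) and \eqref{eq_var},
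\begin{equation}\label{eq_E}
\la T_\psi,O_{E\times S}\tau_\phi\ra_Y=\sum\la\psi,L_{e_i}E_i^t\phi\ra=\la E,dc\ra .
\end{equation}
This cancels $\la\psi,f^t\phi\ra=-\la E,dc\ra$.

Now use the potential from Proposition \ref{prop_pot}(1). Then $f^t\phi$ and $O_R\tau_\phi$ are supported over $(\spt\mu)^{-1}\spt\phi$, which gives the claim on supports.

Both sides of \eqref{eq_T} vanish on vertical forms, so we may assume that $d\gamma$ is vertical. For $\phi=[[\gamma,0]]$, the right hand side of \eqref{eq_def} is $\la T_\psi,O_{f\times S}\gamma+O_Rd\gamma\ra$. By \eqref{eq_comm},
\begin{equation}\label{eq_homotopy}
O_{T_\mu}=O_{f\times S}+O_Rd+dO_R ,
\end{equation}
and \eqref{eq_T} follows because $T_\psi$ is a cycle.
\endproof

\begin{Proposition}\label{prop_module}
Let $\mu,\nu$ be regular and $\psi$ moderate. Then $\nu*\mu$ is regular, $\mu*\psi$ is moderate and
\[
\nu*(\mu*\psi)=(\nu*\mu)*\psi .
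\]
Both convolutions are jointly sequentially continuous.
\end{Proposition}

\proof
Let $T':=T_{\mu*\psi}$. By \eqref{eq_T},
\begin{equation}\label{eq_eps}
\la T',\Gamma_\eps^*\gamma\ra=\la T_\psi,\Gamma_\eps^*O_{T_\mu}\gamma\ra,\qquad\gamma\in\Omega_c^{n-1}(W).
\end{equation}
So $T'$ satisfies (M1). By \eqref{eq_int} and Lemma \ref{lem_contact}(1), we also get $\la T',\eta\ra_Y=\la T_\psi,O_{T_\mu}\eta\ra_Y$ for $\eta\in\mathcal I$.

Let $(R_\mu,f_\mu)$ and $(R,f)$ be potentials of $\mu$ and $\nu$, and set
\[
R':=(f\times S)\star R_\mu+R\star T_\mu,\qquad f':=f*f_\mu .
\]
For the action of $G$ on itself and $\phi\in\V_c^\infty(G)$, formula \eqref{eq_def} reads
\[
\la\nu*\mu,\phi\ra=\la f',\phi_0\ra+\la R_\mu,O_{f\times S}\tau_\phi\ra+\la T_\mu,O_R\tau_\phi\ra=\la[R']+f',\phi\ra .
\]
Hence $\nu*\mu$ is regular, with potential $(R',f')$. For $\phi\in\V_c^\infty(M)$, Lemma \ref{lem_star} now gives
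\begin{align*}
\la\mu*\psi,f^t\phi\ra+\la T',O_R\tau_\phi\ra_Y
&=\la\psi,f_\mu^tf^t\phi\ra+\la T_\psi,(O_{R_\mu}O_{f\times S}+O_{T_\mu}O_R)\tau_\phi\ra_Y\\
&=\la(\nu*\mu)*\psi,\phi\ra .
\end{align*}
In particular, the left hand side does not depend on the potential of $\nu$. If $E$ is a vector $V$ at the identity, then $(E\times S,0)$ and $(0,\partial E)$ are potentials of the same valuation. Comparing them and using \eqref{eq_var} gives (M2) for $\mu*\psi$. Thus $\mu*\psi$ is moderate, and the displayed equation is the module law.

Finally let $\mu_i\to\mu$ and $\psi_i\to\psi$. By the Banach--Steinhaus theorem, the functionals $\psi_i$ and the associated maps $\Omega_c^{n-1}(W)\to L^1$ are equicontinuous. Proposition \ref{prop_pot}(1), Lemma \ref{lem_I} and \eqref{eq_int} then give $\mu_i*\psi_i\to\mu*\psi$ weakly, and \eqref{eq_eps} gives the convergence in $L^1$. On $\Vreg(G)$, continuity follows from $T_{\nu*\mu}=T_\nu\star T_\mu$, which is \eqref{eq_T}.
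\endproof

\subsection{Comparison with the push-forward}

We will twice determine a sign by the following observation.

\begin{Lemma}\label{lem_sign}
Let $\varsigma=\pm1$ depend only on $m$ and $n$. Suppose that
\[
\la\psi,f^t\phi\ra+\varsigma\,\la T_\psi,O_R\tau_\phi\ra_Y=0
\]
for all actions, all $\psi,\phi\in\V_c^\infty(M)$ and all smooth exact potentials $(R,f)$ of $0$. Then $\varsigma=1$.
\end{Lemma}

\proof
For the potential $(E\times S,-\partial E)$, the expression equals $(\varsigma-1)\la E,dc\ra$ by \eqref{eq_E}. For a nontrivial action of $\R^m$ on $\R^n$ we can arrange $\la E,dc\ra\neq0$.
\endproof

Let $\mu\in\V_c^\infty(G)$, $\psi\in\V_c^\infty(M)$, $X:=G\times M$ and $\Xi:=\mu\boxtimes\psi$. Let $\Phi_v$, $v\in\R^N$, be a smooth family of diffeomorphisms of $X$, equal to the identity outside a compact set, with $\Phi_0=\id$. Assume that $v\mapsto\Phi_v(z)$ is a submersion at $0$ for each $z\in\p_X$ over $\spt\mu\times\spt\psi$. Such families are obtained by composing finitely many flows. If $\rho_i$ is an approximate identity on $\R^N$, then
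\[
\Xi_i:=\int(\Phi_v)_*\Xi\,\rho_i(v)\,dv
\]
is smooth for large $i$. We call $(\Xi_i)$ a \emph{smoothing} of $\Xi$.

\begin{Proposition}\label{prop_smoothing}
For every smoothing, $a_*\Xi_i\to\mu*\psi$ in $\V^{-\infty}(M)$.
\end{Proposition}

\proof
Let $(R,f)$ be a smooth exact potential of $\mu$, supported over $\spt\mu$. Then $\Lambda_\mu=\Lambda_f-\partial\cone R$, and so
\[
\Lambda_\Xi=\Lambda_{f\boxtimes\psi}-\partial(\cone R\times\Lambda_\psi).
\]
Polar coordinates give $\cone R\times\Lambda_\psi=\cone(U_1+U_2)$. Here $U_2=R\times C_\psi$ is supported on the classes $[\xi:0]$, and $U_1$ is the image of $\pm[0,\frac\pi2]\times R\times T_\psi$ under
\[
(t,(g,\xi),(x,\zeta))\mapsto(g,x,[\xi\cos t:\zeta\sin t]).
\]
Thus $U_1$ is a form with integrable coefficients, equal to $\pm R\wedge T_\psi$ on the set where both components of the covector are nonzero. We obtain
\[
\Xi=f\boxtimes\psi+[U_1]+[U_2].
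\]

Put $b_v:=a\circ\Phi_v$. For small $v$, each $b_v(g,\cdot)$ is a diffeomorphism of $M$. Since $f\boxtimes\psi$ is an average of the images of $\psi$ under the embeddings $x\mapsto(g,x)$, its contribution to $\la a_*\Xi_i,\phi\ra$ is
\[
\iint\la\psi,b_v(g,\cdot)^*\phi\ra\,df(g)\,\rho_i(v)\,dv\longrightarrow\la\psi,f^t\phi\ra .
\]

For the other two terms we use \eqref{eq_push}. The submanifold $\Phi_v^{-1}\Sigma$ consists of the classes $[db_v^*\zeta]$. It is parametrized by $(g,y)\in G\times\p_M$ as $[J_v(g,y):y]$, where $J_v:G\times\p_M\to\g^*$ is smooth. In this parametrization $p\circ\Phi_v$ becomes the map $A_v(g,y)=b_v(g,\cdot)_*y$. We have $J_0=J$ and $A_0=A$. As in \eqref{eq_alpha}, $A_v^*\alpha$ is a multiple of $\alpha+\sum J_{v,i}\theta^i$.

In particular $\Phi_v^{-1}\Sigma$ misses the support of $U_2$, so $U_2$ contributes nothing. The map $(v,z)\mapsto\Phi_v^{-1}(z)$ on $\R^N\times\Sigma$ is a submersion at the relevant points, so $U_1$ pulls back to an integrable form. By Fubini's theorem, $U_1$ contributes $\pm\int K(v)\rho_i(v)\,dv$, where
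\[
K(v):=\int_{\{J_v\neq0\}}\big(g,J_v/|J_v|\big)^*R\wedge T_\psi\wedge A_v^*\tau_\phi .
\]

Since $T_\psi$ and $\tau_\phi$ are vertical, $T_\psi\wedge A_v^*\tau_\phi=O(|J_v|)$. Hence the integrand is bounded by a sum of terms
\[
C\,|J_v|^{1-k}\,|dJ_{v,i_1}\wedge\dots\wedge dJ_{v,i_k}|,\qquad k\geq0 .
\]
Apply Lemma \ref{lem_yomdin} on dyadic shells. It shows that the region $0<|J_v|\leq\delta$ contributes $O(\delta^{1/2})$ to $K(v)$, uniformly in $v$. Therefore $K$ is continuous, and $K(0)=\pm\la T_\psi,O_R\tau_\phi\ra_Y$. We have shown that
\[
\la a_*\Xi_i,\phi\ra\to\la\psi,f^t\phi\ra\pm\la T_\psi,O_R\tau_\phi\ra_Y .
\]
The same computation applies to any smooth exact potential of $0$, once the family $\Phi_v$ is chosen submersive over a large enough compact set. So the sign is $+$ by Lemma \ref{lem_sign}.
\endproof

\proof[Proof of Theorem \ref{thm1}]
Continuity and (1) follow from Propositions \ref{prop_welldef} and \ref{prop_module}. Part (2) was shown in Section \ref{sec_mod}. The first claim of (3) is Proposition \ref{prop_smoothing}.

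Suppose that $a_*\Xi$ exists. Choose a closed conic neighbourhood of $\WF(T_\Xi)$ disjoint from the conormal bundle of $\Sigma$. Then $\Xi_i\to\Xi$ in the corresponding H\"ormander topology, so $a_*\Xi=\lim a_*\Xi_i=\mu*\psi$.

For a transitive action, our convolution thus agrees with that of \cite{AB} on smooth compactly supported valuations. These are sequentially dense in $\V^{-\infty}_{c,t}(G)$ and in $\V^{-\infty}(M)$, and both convolutions are jointly sequentially continuous. Hence they agree for all tame $\mu$ and all $\psi$.
\endproof

\section{Convolution with arbitrary generalized valuations}\label{sec_sharp}

We begin with two remarks. A sequentially continuous linear functional on compactly supported currents is given by a smooth form. Hence, if $\psi\mapsto\mu*\psi$ extends to a sequentially continuous operator on $\V^{-\infty}(M)$, then for each $\phi\in\V_c^\infty(M)$ there is a \emph{smooth} form $\tau'$ with
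\begin{equation}\label{eq_dual}
\la\mu*[U],\phi\ra=\la U,\tau'\ra\quad\text{for all smooth compactly supported }U.
\end{equation}
The second remark is a symmetry.

\begin{Lemma}\label{lem_sym}
If $\mu,\psi,\phi$ are smooth and compactly supported, then $\la\mu*\psi,\phi\ra=\la\check\mu*\phi,\psi\ra$.
\end{Lemma}

\proof
Let $(R,f)$ be a smooth exact potential of $\mu$. Its image $(\check R,\check f)$ under inversion is one of $\check\mu$. Clearly $\la\psi,f^t\phi\ra=\la\phi,\check f^t\psi\ra$. As in the proof of Proposition \ref{prop_smoothing}, the integral
\[
\la T_\psi,O_R\tau_\phi\ra_Y=\pm\int_{G\times Y}(\id\times j)^*R\wedge s^*\tau_\psi\wedge A^*\tau_\phi
\]
converges absolutely. The inversion acts on $\p_G$ by $(g,\xi)\mapsto(g^{-1},-g\xi)$. So the substitution $(g,y)\mapsto(g^{-1},s(gy))$ turns the integral into $\pm\la T_\phi,O_{\check R}\tau_\psi\ra_Y$. Lemma \ref{lem_sign} determines the sign.
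\endproof

\subsection{Proof of Theorem \ref{thm3}}

\proof[Proof of (a)$\Rightarrow$(b)]
Let $h\in\mathcal H$ and $H:=h\circ J$. This is a continuous function on $\p_M$ which vanishes on $Z$. For a smooth compactly supported density $w$ on $G$, define a smooth $m$-current $R$ by
\[
k_R\Big(\sum u_i\theta^i\Big):=h(\xi)\sum\xi_i\int_Gu_i\,w ,
\]
and $k_R:=0$ in the other degrees. Let $\mu:=[R]$.

Let $\phi$ be a smooth compactly supported measure on $M$. Then so is $\lambda:=w^t\phi$. Writing $\pi^*\lambda=\alpha\wedge\beta$, we have modulo $\alpha$
\[
O_R\tau_\phi=h(j)\sum j_i\,\iota_{\hat e_i}\pi^*\lambda\equiv H\beta .
\]
Thus $\la\mu*[U],\phi\ra=\la U,D(H\beta)\ra$, with $D$ applied in the sense of distributions. By \eqref{eq_dual}, $D(H\beta)$ is smooth.

Let $X_H$ be the contact vector field with $\alpha(X_H)=H$; its coefficients are distributions. Then
\[
D(H\beta)=L_{X_H}\pi^*\lambda .
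\]
Indeed, for smooth $H$ we have $\iota_{X_H}\pi^*\lambda\equiv H\beta$ modulo $\alpha$, and its differential $L_{X_H}\pi^*\lambda$ is vertical. The general case follows by approximation.

Fix a point of $M$. Taking $w$ close to the delta measure at the identity, we can choose measures $\phi^0,\dots,\phi^n$ such that, near this point, $\lambda_0:=w^t\phi^0$ has no zeros and the quotients $x_i:=w^t\phi^i/\lambda_0$ are coordinates. The forms
\[
L_{X_H}\pi^*(x_i\lambda_0)-x_iL_{X_H}\pi^*\lambda_0=X_H(x_i)\,\pi^*\lambda_0
\]
are smooth, and hence so are the $X_H(x_i)$. Since $\alpha$ is a combination of the $dx_i$, the function $H=\alpha(X_H)$ is smooth.
\endproof

For the converse we decompose potentials along Legendrian foliations of $\p_G$. Let $h\in\mathcal H$ be real valued. Its differential is a map $dh:S\to\g$. Let $q_h(\xi)\in G$ be the value at time $1$ of the solution of
\[
\dot q\,q^{-1}=dh(q\xi),\qquad q(0)=e .
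\]
For any action, the chain rule shows that $X_{h\circ J}=\sum\partial_ih(j)\,\hat e_i$ on $Y$. Hence the time-one map of this contact vector field is
\[
\Psi_h(y)=q_h(j(y))\,y .
\]
For $M=G$ it sends $\{e\}\times S$ to the set $\{(q_h(\xi),\xi)\}$, which is therefore Legendrian. Its left translates are the fibres of the submersion
\[
b_h:\p_G\to G,\qquad b_h(g,\xi):=g\,q_h(\xi)^{-1}.
\]
Let $dg$ be a left invariant volume form.

\begin{Lemma}\label{lem_span}
There are finitely many forms $b_h^*(\iota_Vdg)$, with $h\in\mathcal H$ and $V\in\g$, which span $\Lambda^{m-1}T^*\p_G$ at each point modulo multiples of $\alpha_G$ and $d\alpha_G$.
\end{Lemma}

\proof
The forms are left invariant and $S$ is compact, so it suffices to consider a single point $(e,\xi_0)$. Take $h$ with $dh(\xi_0)=0$. Its Hessian at $\xi_0$ is an arbitrary symmetric form on $\g^*/\R\xi_0$. We have $q_{th}(\xi_0)=e$, and the differential of $q_{th}$ at $\xi_0$ is $t\operatorname{Hess}h+O(t^2)$. By the inverse function theorem, the tangent planes to the fibres of the maps $b_h$ fill an open subset of the Lagrangian Grassmannian of the contact hyperplane.

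Restricted to that hyperplane, the forms $b_h^*(\iota_Vdg)$ span the top exterior power of the annihilator of the tangent plane. As the plane varies over the whole Lagrangian Grassmannian, these lines span the primitive forms, which are a complement to the multiples of $d\alpha_G$. The same holds for an open subset, because the Grassmannian is connected and real analytic.
\endproof

\begin{Lemma}\label{lem_smooth}
Assume \textup{(b)}. For each regular $m$-current $R$ and each $\phi\in\V_c^\infty(M)$ there is $\eta\in\Omega_c^{n-1}(\p_M)$ which vanishes on $Z$ and satisfies $O_R\tau_\phi\equiv\eta$ modulo $\mathcal C$ on $Y$. It can be chosen to depend bilinearly and jointly sequentially continuously on $(R,\phi)$.
\end{Lemma}

\proof
By the closed graph theorem, $h\mapsto h\circ J$ is a continuous map $\mathcal H\to C^\infty(\p_M)$. The smooth nonnegative function $|J|$ vanishes to second order on $Z$. Since $|h\circ J|\leq C|J|$, so does each $h\circ J$. Hence $X_{h\circ J}$ vanishes on $Z$, and $\Psi_h$ extends by the identity to a contactomorphism of $\p_M$.

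Regard $R$ as a generalized form and split the surjective bundle map given by Lemma \ref{lem_span}. By Lemma \ref{lem_contact}(2), we may then assume $R=w\,b_h^*(\iota_Vdg)$ with $w\in C^\infty(S,\mathcal E'(G))$. Write $q=q_h$ and $\Psi=\Psi_h$.

First let $w$ be smooth. Replacing $g$ by $g\,q(j(y))$ in the fibre integral gives
\[
O_R\tau_\phi=\pm\int_Gw(g\,q(j),j)\,\Psi^*(\iota_{\hat V}A_g^*\tau_\phi)\,dg .
\]
Write $A_g^*\tau_\phi=\alpha\wedge\beta_g$ and $\Psi^*\alpha=v\alpha$, where $v$ is smooth on $\p_M$. The fibres of $b_h$ are Legendrian, so \eqref{eq_alpha} gives $v(y)=u(q(j(y)),y)$ on $Y$, and hence $J\circ\Psi=v\Ad^*_{q(j)}J$. Therefore, modulo $\alpha$,
\[
O_R\tau_\phi\equiv\eta:=\pm\int_G(h_g\circ J)\,v\,\Psi^*\beta_g\,dg ,
\]
where $h_g\in\mathcal H$ is given on $S$ by $h_g(\xi)=w(g\,q(\xi),\xi)\,\la\Ad^*_{q(\xi)}\xi,V\ra$.

For general $w$, the map $g\mapsto h_g$ is a compactly supported distribution with values in $\mathcal H$. Then $g\mapsto h_g\circ J$ is one with values in $C^\infty(\p_M)$. So the same formula defines a smooth form $\eta$, which vanishes on $Z$ and depends continuously on $(w,\phi)$. The congruence persists by approximation.
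\endproof

\proof[Proof of (b)$\Rightarrow$(c)$\Rightarrow$(a)]
For regular $\mu$, take the potential of Proposition \ref{prop_pot}(1) and the form $\eta$ of Lemma \ref{lem_smooth}, and put
\[
\mu^t\phi:=f^t\phi+[[\eta,0]]\in\V_c^\infty(M).
\]
Since $\eta$ vanishes on $Z$, we have $\la\mu*\psi,\phi\ra=\la\psi,\mu^t\phi\ra$ for smooth $\psi$. This equation defines a jointly sequentially continuous extension to all $\psi\in\V^{-\infty}(M)$.

If $\mu$ and $\check\mu$ are regular, Lemma \ref{lem_sym} and approximation give $\mu*\psi=\check\mu^t\psi$ for $\psi\in\V_c^\infty(M)$. By the support property, $\mu*\psi$ is then smooth for every smooth $\psi$. In particular, for smooth $\mu$ and $\psi$ the module law is that of Proposition \ref{prop_module}. It extends to all $\mu$ and $\psi$ by density. This proves (c), and (c) trivially implies (a).
\endproof

The last assertion of Theorem \ref{thm3} rests on the following proposition.

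\begin{Proposition}\label{prop_flat}
Assume \textup{(b)} and $n\geq2$. Then at each point of $M$, either the orbit is open or all the fields $V_M$ vanish to infinite order.
\end{Proposition}

\proof
If the norm of a linear map is smooth outside the origin, then the map is injective or zero. So on each cotangent space $J$ is injective, in which case the orbit is open, or zero.

Suppose that all $V_M$ vanish at the origin of a chart, and that their minimal order of vanishing $l$ is finite. Let $J^0(x,\zeta)$ be the Taylor term of $J$ of degree $l$ in $x$. For $h\in\mathcal H$, the function
\[
h(J^0(x,\zeta))=\lim_{t\downarrow0}t^{-l}h(J(tx,\zeta))
\]
is a Taylor term of $h\circ J$. It is thus a polynomial of degree $l$ in $x$, and smooth in $\zeta\neq0$.

Fix $\zeta\neq0$. The functions $h\circ J^0(\cdot,\zeta)$ span a finite-dimensional space, so $J^0(\cdot,\zeta)$ meets only finitely many rays. Being polynomial, it takes values in one line. Also, each $J^0(x,\cdot)$ is injective or zero, and some $L:=J^0(x_1,\cdot)$ is injective. It follows that $J^0(x,\cdot)=\lambda(x)L$ for a nonzero homogeneous polynomial $\lambda$ of degree $l$. Since $|\lambda|$ is a polynomial too, $l\geq2$.

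As $L$ is injective, each of the fields $\lambda\partial_i$ is the leading term of some $V_M$. Choose linear coordinates such that $\lambda\neq0$ on the first axis. The second component of $(\operatorname{ad}\lambda\partial_1)^k(\lambda\partial_2)$ is $(\lambda\partial_1)^k\lambda$, which does not vanish identically on this axis. So for every $k$ some $V_M$ vanishes to order exactly $l+k(l-1)$. This contradicts $\dim\g<\infty$.
\endproof

Now let $G$ and $M$ be connected and $n\geq2$. If the action is real analytic, a field $V_M$ which vanishes to infinite order at a point is zero. The same holds for a proper action, since the $V_M$ are then Killing fields of an invariant metric. So (b) implies that the action is trivial or that all orbits are open, and in the latter case it is transitive. Conversely, transitive and trivial actions satisfy (b). This completes the proof of Theorem \ref{thm3}.

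\medskip
{\bf Examples:}
\begin{enumerate}
\item For rotations of $\R^n$, $n\geq2$, condition (b) fails. It also fails for the dilations of $\R$, where $|J|=|x|\,|\zeta|$. Every generalized valuation on $\R$ is tame, so Theorem \ref{thm1} cannot be extended to all tame $\psi$ either.
\item Identify the open unit ball with $\R^n$ by a radial diffeomorphism which, near $r=1$, maps the radius $r$ to $e^{1/(1-r)}$. Transport the translations to the ball and extend them by the identity outside. Near the unit sphere,
\[
h\circ J=e^{-1/(1-r)}\,h(N_x\zeta),
\]
where $N_x$ multiplies radial covectors by $(1-r)^2$ and tangential ones by $r$. The derivatives of $h(N_x\zeta)$ grow at most like powers of $1/(1-r)$. Hence the action is smooth and satisfies (b), although it is neither transitive nor trivial.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm2}}

Let $M=G$. Then $Z=\emptyset$ and (b) holds. For arbitrary $\mu\in\V_c^{-\infty}(G)$ and $\psi\in\V_c^\infty(G)$ write $\mu*\psi:=a_*(\mu\boxtimes\psi)$. By \cite[Theorem 1]{AB} for the right action, this is sequentially continuous in $\mu$. For regular $\mu$ it therefore agrees with \eqref{eq_def}, and Theorem \ref{thm1} provides the required extension.

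Conversely, assume \eqref{eq_dual}. Take $\phi=w\,dg$ with $w\in C_c^\infty(G)$, and identify $\p_G$ with $S\times G$ by $(j,\pi)$. We claim that
\[
\la\mu*[U],\phi\ra=\la U,(k_{T_\mu}\otimes\id)\,a^*\phi\ra .
\]
For smooth $\mu$ with an exact potential $(R,f)$, the form $dO_R\tau_\phi$ is vertical by \eqref{eq_homotopy} and Lemma \ref{lem_contact}(1). Hence \eqref{eq_def} gives $\la\mu*[U],\phi\ra=\la U,O_{T_\mu}\pi^*\phi\ra$, which is the claim. For general $\mu$, approximate weakly by smooth valuations with supports in a fixed compact set.

Thus the generalized form $(k_{T_\mu}\otimes\id)a^*\phi$ on $S\times G$ is smooth. In any case it depends smoothly on $x\in G$, so we may evaluate it at $x=e$. At the point $(g,e)$ we have
\[
a^*\phi=w(g)\bigwedge_i(\theta^i_g+\theta^i_x).
\]
The components at $x=e$ are therefore $\pm k_{T_\mu}(w\,\theta^{i_1}\wedge\dots\wedge\theta^{i_k})$, for all multi-indices. They are smooth for every $w$, so $\mu$ is regular.

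Finally, by weak continuity, the identity $\la\mu*\psi,\phi\ra=\la\check\mu*\phi,\psi\ra$ holds for all $\mu\in\V_c^{-\infty}(G)$. If $\check\mu$ is regular, it shows that $\mu*\psi=\check\mu^t\psi$ is smooth. If all $\mu*\psi$ are smooth, it shows that $\check\mu$ satisfies \eqref{eq_dual}, and then $\check\mu$ is regular by the previous step. \qed

\begin{thebibliography}{99}

\bibitem{A4} S.~Alesker, Theory of valuations on manifolds. IV. New properties of the multiplicative structure, in \emph{Geometric aspects of functional analysis}, Lecture Notes in Math. 1910, Springer, 2007, 1--44.

\bibitem{A} S.~Alesker, Valuations on manifolds and integral geometry, \emph{Geom. Funct. Anal.} 20 (2010), 1073--1143.

\bibitem{ABp} S.~Alesker and A.~Bernig, The product on smooth and generalized valuations, \emph{Amer. J. Math.} 134 (2012), 507--560.

\bibitem{AB} S.~Alesker and A.~Bernig, Convolution of valuations on manifolds, \emph{J. Differential Geom.} 107 (2017), 203--240. Numbering as in arXiv:1507.04851.

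\bibitem{AS} I.~Androulidakis and G.~Skandalis, Pseudodifferential calculus on a singular foliation, \emph{J. Noncommut. Geom.} 5 (2011), 125--152.

\bibitem{BB} A.~Bernig and L.~Br\"ocker, Valuations on manifolds and Rumin cohomology, \emph{J. Differential Geom.} 75 (2007), 433--457.

\bibitem{BFa} A.~Bernig and D.~Faifman, Generalized translation invariant valuations and the polytope algebra, \emph{Adv. Math.} 290 (2016), 36--72.

\bibitem{BFK} A.~Bernig, D.~Faifman and J.~Kotrbat\'y, Invariant valuations on Lie groups, arXiv:2512.01004.

\bibitem{BFu} A.~Bernig and J.~H.~G.~Fu, Convolution of convex valuations, \emph{Geom. Dedicata} 123 (2006), 153--169.

\bibitem{BL} A.~Bernig and V.~Lebovici, Operations on constructible functions and generalized valuations, arXiv:2603.15303.

\bibitem{BM} E.~Bierstone and P.~D.~Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 67 (1988), 5--42.

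\bibitem{GS} V.~Guillemin and S.~Sternberg, The moment map and collective motion, \emph{Ann. Physics} 127 (1980), 220--253.

\bibitem{K} J.~Knoerr, Smooth valuations on convex bodies and finite linear combinations of mixed volumes, \emph{Proc. Lond. Math. Soc.} (2025).

\bibitem{LMV} J.-M.~Lescure, D.~Manchon and S.~Vassout, About the convolution of distributions on groupoids, \emph{J. Noncommut. Geom.} 11 (2017), 757--789.

\bibitem{R} M.~Rumin, Formes diff\'erentielles sur les vari\'et\'es de contact, \emph{J. Differential Geom.} 39 (1994), 281--330.

\bibitem{Y} Y.~Yomdin, Global bounds for the Betti numbers of regular fibers of differentiable mappings, \emph{Topology} 24 (1985), 145--152.

\end{thebibliography}

\end{document}
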